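\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oH}{\mathring{H}}
\newcommand{\oK}{\mathring{K}}
\newcommand{\oW}{\mathring{W}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator*{\nlim}{n-lim}

\begin{document}

\begin{center}
\textbf{\large A short construction of adiabatic non-equilibrium steady states\\ in the partition free approach}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A sample is attached to two semi-infinite cylindrical leads, the whole system starts from thermal equilibrium, and a bias between the leads is slowly switched on. Cornean, Duclos and Purice proved that the density matrix has a strong adiabatic limit, and computed it. We give a short and self-contained proof of their theorem, including the asymptotic completeness on which it rests. All the scattering theory is derived from the local decay of a free wave packet on a half-line. We use no limiting absorption principle, no trace class bound and no analysis near eigenvalue crossings.
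\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generalities}

This note is about the steady state reached by a mesoscopic conductor when a voltage is applied to it very slowly. In the partition free approach \cite{Cini} the sample and the leads are in contact at all times, and only the bias is switched on. In the partitioned approach \cite{Caroli} the bias comes first and the contact afterwards.

For a continuous model and a bias of any size, the adiabatic partition free steady state was constructed by Cornean, Duclos and Purice \cite{CDP}. Their proof excludes singular continuous spectrum by a limiting absorption principle. It obtains the completeness of two wave operators from the Birman--Kuroda theorem, after exponential, Combes--Thomas and Hilbert--Schmidt bounds on resolvents and their powers. It then compares the coupled and decoupled Fermi operators, takes separate limits of an adiabatic wave operator and of its adjoint, and treats an eigenvalue crossing by cutting the time axis in three. We know of no other proof for this model.

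Here is what we do instead. We apply the density matrix directly to the bound states and the scattering states of the final Hamiltonian, so that neither Fermi operators nor adjoints have to be compared. The bound states are handled by a Riemann--Lebesgue argument which does not see the crossings. For the scattering states we prove one estimate, \eqref{cook} below, whose constant does not depend on the history of the bias. It gives the existence of all the wave operators and their adiabatic limit. Together with Plancherel's formula and a Weyl sequence, it also gives completeness and the absence of singular continuous spectrum in a single argument.

The ingredients have a history. The closest work is that of Cornean, Jensen and Nenciu \cite{CJN}, on a one-site dot with discrete leads. There the coupling has finite rank, completeness is quoted from the literature, and the spectrum is analyzed by explicit formulas. Our Proposition \ref{P-cont} is the continuous counterpart of their Proposition 3.1, and rests on the same idea of computing one limit in two ways. The use of Cook's method \cite{Cook} uniformly in the switching also appears in \cite{CDP}; see \cite{Dol,NT,CMP} for related adiabatic results. Proposition \ref{P-disc} is a case of the adiabatic theorem without a gap \cite{Kato50,AE}, and we prove it with Teufel's approximate solution of the commutator equation \cite{Teufel}. Section \ref{S-compl} is a version of the method of Enss \cite{Enss} (see also \cite{Mourre,Davies}), in which incoming and outgoing states are told apart by the sign of the variable conjugate to the energy, as in \cite{LP}. Our contribution is the reduction of the whole theorem to these few steps, and in particular the form of the completeness argument, which needs estimates on finitely many vectors only. None of the results quoted in this paragraph is used without proof.

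\subsection{The model}

The setting is that of \cite{CDP}. Points of $\R^{d+1}$, $d\geq0$, are written $(x,y)$ with $x\in\R$. The configuration space $\cL\subset\R^{d+1}$ is a domain with smooth boundary. For some $\tilde a>0$ the set $\cL\cap\{|x|\leq\tilde a\}$ is bounded, while
\[
\cL\cap\{|x|>\tilde a\}=\{|x|>\tilde a\}\times\mathfrak D,
\]
where $\mathfrak D\subset\R^d$ is a bounded smooth domain. In $\cH:=L^2(\cL)$ we consider the self-adjoint operator
\[
H:=-\Delta_D+w,\qquad D(H)=H^2(\cL)\cap H^1_0(\cL),
\]
where the real potential $w$ is smooth, bounded and supported in $\{|x|\leq\tilde a\}$.

Fix $a>\tilde a$. The leads are $\cL_\pm:=\{\pm x>a\}\times\mathfrak D$. We denote by $\Pi_\pm$ the projections onto $L^2(\cL_\pm)$, and put $\Pi:=\Pi_-+\Pi_+$. Given $v_\pm\in\R$, the bias and the biased Hamiltonians are
\[
V:=v_-\Pi_-+v_+\Pi_+,\qquad K(\kappa):=H+\kappa V .
\]

Additional Dirichlet conditions at $x=\pm a$ turn $H$ into the decoupled operator $\oH$, which commutes with $\Pi_\pm$ and hence with $V$. We put $\oK(\kappa):=\oH+\kappa V$. In the leads this operator has domain $H^2(\cL_\pm)\cap H^1_0(\cL_\pm)$ and is absolutely continuous (see \eqref{sine}), while between the walls it has compact resolvent. If $E_{ac}$ and $E_{pp}$ denote the projections onto the absolutely continuous and pure point subspaces, we thus have $E_{ac}(\oK(\kappa))=\Pi$ for all $\kappa$.

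\subsection{The state and its evolution}

The switching function is a real $\chi\in C^1(\R)$ such that
\begin{equation}\label{chi}
\chi(0)=1,\qquad \chi'\geq0\ \text{ on }\R_-,\qquad \chi\in L^1(\R_-).
\end{equation}
In particular $\chi(-\infty)=0$ and $\int_{-\infty}^0\chi'=1$. The further conditions $\chi'>0$ and $\chi''\in L^1(\R_-)$ of \cite{CDP} will not be needed.

We recall a standard fact \cite[Th.~X.70]{RS2}. For every real $b\in C^1(\R)$ there is a unique strongly continuous family of unitaries $W(t)$, with $W(0)=1$, which preserve $D(H)$ and satisfy
\begin{equation}\label{W}
\partial_tW(t)h=-iK(b(t))W(t)h,\qquad \partial_tW^*(t)h=iW^*(t)K(b(t))h,\qquad h\in D(H).
\end{equation}
Its decoupled analogue is explicit:
\begin{equation}\label{oW}
\oW(t)=e^{-it\oH}\exp\Big(-iV\int_0^tb(s)\,ds\Big).
\end{equation}
When $b(t)=\chi(\eta t)$, with $\eta>0$ the adiabatic parameter, we write $W_\eta$ and $\oW_\eta$.

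Let $\rho_{eq}(\lambda):=(1+e^{\beta(\lambda-\mu)})^{-1}$ be the Fermi--Dirac function. The density matrix is determined by
\begin{equation}\label{Liouv}
i\partial_t\rho_\eta(t)=[K(\chi(\eta t)),\rho_\eta(t)],\qquad \nlim_{t\to-\infty}\rho_\eta(t)=\rho_{eq}(H),
\end{equation}
where n-lim is a limit in operator norm. We make one spectral assumption.

\begin{hypothesis}\label{Hyp}
The dimension $N:=\dim E_{pp}(K(\kappa))\cH$ is finite and independent of $\kappa\in[0,1]$, and every eigenvalue of $K(\kappa)$ is an isolated point of its spectrum.
\end{hypothesis}

This is implied by Hypothesis 1.2 of \cite{CDP}. Their Hypothesis 1.3 ($N=2$, at most one crossing) is not assumed.

Rellich's theorem \cite[Th.~II.6.1 and \S VII.3.1]{Kato} states that an isolated eigenvalue of finite multiplicity of $K(\kappa_0)$ splits, for $\kappa$ near $\kappa_0$, into real analytic eigenvalues with real analytic eigenprojections and the same total multiplicity. Since $N$ is constant, these local branches account for all the eigenvalues, and so they continue along $[0,1]$. We merge branches which coincide identically. This gives distinct analytic functions $\varepsilon_1,\dots,\varepsilon_M$, $M\leq N$, and analytic, mutually orthogonal projections $E_1,\dots,E_M$ of finite rank, such that
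\begin{equation}\label{branches}
K(\kappa)E_j(\kappa)=\varepsilon_j(\kappa)E_j(\kappa),\qquad \sum_{j=1}^ME_j(\kappa)=E_{pp}(K(\kappa)).
\end{equation}
Distinct analytic functions agree at finitely many points of $[0,1]$ at most. Hence
\begin{equation}\label{kernel}
\Ran E_j(\kappa)=\ker\big(K(\kappa)-\varepsilon_j(\kappa)\big)\quad\text{for almost every }\kappa\in[0,1].
\end{equation}

\subsection{The main result}

The limit is expressed through a wave operator. The next lemma holds without Hypothesis \ref{Hyp}. Superscripts $\pm$ refer to the direction of time, not to the leads.

\begin{lemma}\label{L-main}
For every $\kappa\in[0,1]$ the wave operators
\[
\Omega^\pm(\kappa):=\slim_{s\to\pm\infty}e^{isK(\kappa)}e^{-is\oK(\kappa)}\Pi
\]
exist, are isometric on $\Pi\cH$, and satisfy
\begin{equation}\label{intertw}
e^{-itK(\kappa)}\Omega^\pm(\kappa)=\Omega^\pm(\kappa)e^{-it\oK(\kappa)},\qquad t\in\R.
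\end{equation}
Moreover $\Ran\Omega^-(\kappa)=E_{ac}(K(\kappa))\cH$, and $K(\kappa)$ has no singular continuous spectrum.
\end{lemma}

With $\Xi_0:=\Omega^-(1)$, the result of \cite[Th.~1.5]{CDP} reads as follows.

\begin{theorem}\label{main}
Assume \eqref{chi} and Hypothesis \ref{Hyp}. Then for every $t\in\R$,
\begin{equation}\label{rhoad}
\slim_{\eta\searrow0}\rho_\eta(t)=\rho_{ad}:=\Xi_0\,\rho_{eq}(\oH)\,\Xi_0^*+\sum_{j=1}^M\rho_{eq}(\varepsilon_j(0))\,E_j(1).
\end{equation}
\end{theorem}

\begin{remark}
Merged branches carry the same weight, so the sum does not change if one lists $N$ branches with multiplicity, as in \cite{CDP}. Any finite $N$ and any pattern of crossings are allowed, including a degeneracy at $\kappa=0$.

The proof also shows that $\rho_\eta(t)E_{ac}(K(1))$ converges strongly to the first term of \eqref{rhoad} without Hypothesis \ref{Hyp}. It says nothing about bound states which dissolve in the continuum during the switching; on this question see \cite{CJN,CJKN}.
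\end{remark}

\subsection{A formula for the density matrix}

We start as in \cite{CDP}. By \eqref{W}, the derivative of $W_\eta^*(s)e^{-isH}$ on $D(H)$ has norm at most $\|V\|\chi(\eta s)$ for $s\leq0$, and this is integrable. Hence
\begin{equation}\label{omega}
\omega_\eta:=\nlim_{s\to-\infty}W_\eta^*(s)e^{-isH}
\end{equation}
exists and is unitary. The Liouville equation says that $W_\eta^*(t)\rho_\eta(t)W_\eta(t)$ is constant, and the initial condition fixes the constant. Therefore
\begin{equation}\label{rho}
\rho_\eta(t)=W_\eta(t)\rho_\eta(0)W_\eta^*(t),\qquad \rho_\eta(0)=\omega_\eta\,\rho_{eq}(H)\,\omega_\eta^*.
\end{equation}
Differentiating $W_\eta^*(s)e^{-isK(1)}$ in the same way, we obtain for each fixed $t$
\begin{equation}\label{fixed}
\|W_\eta(t)-e^{-itK(1)}\|\leq\|V\|\,|t|\sup_{|s|\leq|t|}|\chi(\eta s)-1|\longrightarrow0\qquad(\eta\searrow0).
\end{equation}
By \eqref{oW}, the same bound holds for $\oW_\eta(t)-e^{-it\oK(1)}$.

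\section{A road map of the proof}

We state two propositions, one for each term of \eqref{rhoad}, and deduce the theorem from them and from Lemma \ref{L-main}. We shall repeatedly use that $\|\rho_\eta(0)\|\leq1$.

\subsection{The contribution of the bound states}

\begin{proposition}\label{P-disc}
For each $j$ we have $\displaystyle\nlim_{\eta\searrow0}\omega_\eta E_j(0)\omega_\eta^*=E_j(1)$.
\end{proposition}

By \eqref{rho}, the operator $\rho_\eta(0)-\rho_{eq}(\varepsilon_j(0))$ annihilates $\omega_\eta E_j(0)\omega_\eta^*$. Hence
\begin{equation}\label{on-disc}
\nlim_{\eta\searrow0}\rho_\eta(0)E_j(1)=\rho_{eq}(\varepsilon_j(0))E_j(1).
\end{equation}

\subsection{The contribution of the scattering states}

\begin{proposition}\label{P-cont}
Let $\theta:=\int_{-\infty}^0\chi$ and $\Xi_\eta:=\omega_\eta\,\Omega^-(0)\,e^{i\theta V/\eta}$. Then $\displaystyle\slim_{\eta\searrow0}\Xi_\eta=\Xi_0$.
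\end{proposition}

By \eqref{intertw} we have $\rho_{eq}(H)\Omega^-(0)=\Omega^-(0)\rho_{eq}(\oH)$. Since $V$ commutes with $\oH$, formula \eqref{rho} gives the exact identity $\rho_\eta(0)\Xi_\eta=\Xi_\eta\rho_{eq}(\oH)$. Hence
\begin{equation}\label{on-cont}
\slim_{\eta\searrow0}\rho_\eta(0)\Xi_0=\Xi_0\,\rho_{eq}(\oH).
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{L-main} and \eqref{branches} give $1=\Xi_0\Xi_0^*+\sum_jE_j(1)$. Multiply this identity on the left by $\rho_\eta(0)$ and use \eqref{on-disc} and \eqref{on-cont}. The result is \eqref{rhoad} for $t=0$.

For general $t$, \eqref{rho} and \eqref{fixed} show that $\rho_\eta(t)$ tends strongly to $e^{-itK(1)}\rho_{ad}\,e^{itK(1)}$. This equals $\rho_{ad}$, by \eqref{branches}, \eqref{intertw} and the fact that $\oK(1)$ commutes with $\oH$. \qed

\medskip
The three statements left open are proved in the remaining sections.

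\section{Adiabatic limit of the eigenprojections}

\begin{proof}[Proof of Proposition \ref{P-disc}]
We drop the index $j$ and write $L(\kappa):=K(\kappa)-\varepsilon(\kappa)$. For a norm continuous family of bounded operators $X(\kappa)$, $\kappa\in[0,1]$, define
\[
[X]_\eta(\tau):=W_\eta^*(\tau/\eta)\,X(\chi(\tau))\,W_\eta(\tau/\eta),\qquad
I_\eta(X):=\int_{-\infty}^0\chi'(\tau)\,[X]_\eta(\tau)\,d\tau,
\]
the integral being a strong one. The substitution $\kappa=\chi(\tau)$ gives
\begin{equation}\label{Ibound}
\|I_\eta(X)\|\leq\int_0^1\|X(\kappa)\|\,d\kappa .
\end{equation}

Let $Y(\kappa)$ be a family of class $C^1$ in norm, such that $Y=YE$, $\Ran Y\subset D(H)$ and $LY$ is norm continuous. On $D(H)$ we have $YL=YEL=0$, hence $KY-YK=LY$. Thus \eqref{W} yields, on $D(H)$,
\begin{equation}\label{heis}
\partial_\tau[Y]_\eta=\frac i\eta\,[LY]_\eta+\chi'\,[Y']_\eta .
\end{equation}
We use this identity twice.

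\medskip\noindent
{\sf First choice: $Y=E$.} Here $LY=0$ and $[E]_\eta(0)=E(1)$. As $\tau\to-\infty$ we have $[E]_\eta(\tau)\to\omega_\eta E(0)\omega_\eta^*$, by \eqref{omega} and because $E(0)$ commutes with $H$. Put $X:=E'E$. Differentiation of $E^2=E$ gives $E'=X+X^*$ and $EX=0$. Integrating \eqref{heis}, we find
\[
E(1)-\omega_\eta E(0)\omega_\eta^*=I_\eta(X)+I_\eta(X)^* .
\]
It remains to show that $\|I_\eta(X)\|\to0$.

\medskip\noindent
{\sf Second choice: $Y=(L-i\delta)^{-1}X$, with $\delta>0$ fixed.} This family is $C^1$ because $L(\kappa)-H$ is bounded and smooth, and it satisfies $Y=YE$ and $LY=X+i\delta Y$. By \eqref{heis}, the integral of $[LY]_\eta$ over any bounded interval of $\R_-$ has norm at most
\[
\eta\Big(2\sup_\kappa\|Y(\kappa)\|+\int_0^1\|Y'(\kappa)\|\,d\kappa\Big).
\]
So $\|\int\zeta(\tau)[LY]_\eta(\tau)\,d\tau\|\to0$ as $\eta\searrow0$ for every step function $\zeta$. Since $[LY]_\eta(\tau)$ is bounded uniformly in $\eta$ and $\tau$, the same holds for every $\zeta\in L^1(\R_-)$. Taking $\zeta=\chi'$ we get $\|I_\eta(LY)\|\to0$, and then \eqref{Ibound} gives
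\[
\limsup_{\eta\searrow0}\|I_\eta(X)\|\leq\int_0^1\big\|\delta\,(L(\kappa)-i\delta)^{-1}X(\kappa)\big\|\,d\kappa .
\]

Now let $\delta\searrow0$. By the spectral theorem, the contractions $-i\delta(L-i\delta)^{-1}$ converge strongly to the projection onto $\ker L$. By \eqref{kernel}, this projection is $E$ for almost every $\kappa$. Since $X$ has finite rank and $EX=0$, the integrand tends to zero almost everywhere. Dominated convergence ends the proof.
\end{proof}

\section{Existence of the wave operators and their adiabatic limit}

\subsection{Wave packets in the leads}

Let $\{\phi_n\}$ be an orthonormal basis of Dirichlet eigenfunctions of $\mathfrak D$, with eigenvalues $\nu_n\to\infty$. (If $d=0$ there is a single mode, with $\nu_1=0$.) The space $\Pi\cH$ is the orthogonal sum of the \emph{channels} $c=(\sigma,n)$, $\sigma=\pm$. The channel $c$ consists of the functions which vanish outside $\cL_\sigma$ and are given there by
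\begin{equation}\label{sine}
f(x,y)=\phi_n(y)\int_0^\infty\frac{\sin(r\sqrt\xi)}{\sqrt\pi\,\xi^{1/4}}\,\hat f(\xi)\,d\xi,\qquad r:=|x|-a,
\end{equation}
with $\hat f\in L^2(\R_+)$. This is the sine transform written in the energy variable. The map $f\mapsto\hat f$ is unitary, and it turns $\oK(\kappa)$ into multiplication by $\xi+\nu_n+\kappa v_\sigma$. We call $f$ a \emph{packet} if it lies in one channel and $\hat f\in C_0^\infty((0,\infty))$. The packets span a dense subspace of $\Pi\cH$.

Let $J$ be multiplication by a smooth real function of $x$, equal to $0$ for $|x|\leq a+\frac12$ and to $1$ for $|x|\geq a+1$. Put $T:=-J''-2J'\partial_x$. Since $J$ vanishes near the walls, it maps both $D(H)$ and $D(\oH)$ into their intersection. It commutes with $V$, so for all $\kappa$
\begin{equation}\label{comm}
K(\kappa)J-J\oK(\kappa)=T\ \text{ on }D(\oH),\qquad \oK(\kappa)J-JK(\kappa)=T\ \text{ on }D(H).
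\end{equation}

For every packet $f$ there is a constant $C_f$ such that
\begin{equation}\label{decay}
\|Te^{-is\oH}f\|+\|(1-J)e^{-is\oH}f\|\leq C_f(1+|s|)^{-2},\qquad s\in\R.
\end{equation}
Indeed, both norms involve only the region $0<r<1$. The evolution multiplies $\hat f(\xi)$ by $e^{-is(\xi+\nu_n)}$. It is then enough to integrate by parts twice with respect to $\xi$, in \eqref{sine} and in its $r$-derivative.

\subsection{An estimate uniform in the bias}

\begin{lemma}\label{L-cook}
Let $b\in C^1(\R)$ be real, and let $W$ and $\oW$ be given by \eqref{W} and \eqref{oW}. Then the limits $\Omega_b^\pm:=\slim_{s\to\pm\infty}W^*(s)\oW(s)\Pi$ exist, and every packet $f$ satisfies
\begin{equation}\label{cook}
\big\|\Omega_b^\pm f-W^*(s)J\oW(s)f\big\|\leq\frac{C_f}{1+|s|},\qquad \pm s\geq0,
\end{equation}
with $C_f$ independent of $b$.
\end{lemma}

\begin{proof}
By \eqref{W} and \eqref{comm},
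\[
\partial_s\big\{W^*(s)J\oW(s)f\big\}=iW^*(s)\,T\,\oW(s)f .
\]
As $f$ lives in one lead, $\oW(s)f$ is $e^{-is\oH}f$ times a number of modulus one. By \eqref{decay}, the derivative above has norm at most $C_f(1+|s|)^{-2}$. So $W^*(s)J\oW(s)f$ converges as $s\to\pm\infty$, at the rate stated in \eqref{cook}. By \eqref{decay} again, removing $J$ does not affect the limits. They extend to $\Pi\cH$ by density.
\end{proof}

The constant function $b=\kappa$ gives the existence of $\Omega^\pm(\kappa)$. These operators are isometric on $\Pi\cH$, being strong limits of isometries, and replacing $s$ by $s+t$ in their definition gives \eqref{intertw}. This proves the first part of Lemma \ref{L-main}.

\subsection{Proof of Proposition \ref{P-cont}}

Take $b(s)=\chi(\eta s)$. By \eqref{oW},
\[
W_\eta^*(s)\oW_\eta(s)\Pi=\big\{W_\eta^*(s)e^{-isH}\big\}\big\{e^{isH}e^{-is\oH}\Pi\big\}\exp\Big(iV\int_s^0\chi(\eta u)\,du\Big).
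\]
As $s\to-\infty$, the three factors tend strongly to $\omega_\eta$, $\Omega^-(0)$ and $e^{i\theta V/\eta}$. Hence $\Omega_b^-=\Xi_\eta$.

Let $f$ be a packet and fix $s<0$. Apply \eqref{cook} to this $b$ and to $b=1$. By \eqref{fixed}, $W_\eta^*(s)J\oW_\eta(s)$ tends to $e^{isK(1)}Je^{-is\oK(1)}$ as $\eta\searrow0$, so that
\[
\limsup_{\eta\searrow0}\|\Xi_\eta f-\Xi_0f\|\leq\frac{2C_f}{1+|s|}.
\]
Since $s$ is arbitrary, $\Xi_\eta f\to\Xi_0f$. All these operators are contractions vanishing on $(1-\Pi)\cH$, so the convergence extends to $\cH$. \qed

\section{Completeness and absence of singular continuous spectrum}\label{S-compl}

We now prove the last assertion of Lemma \ref{L-main}. We fix $\kappa$ and omit it from the notation. Let
\[
\cM:=\big(\Ran\Omega^-+E_{pp}(K)\cH\big)^\perp .
\]
By \eqref{intertw}, $\cM$ reduces $K$, and the closed subspace $\Ran\Omega^-$ is contained in $E_{ac}(K)\cH$. So both claims follow once we know that $\cM=\{0\}$.

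Suppose that $\cM\neq\{0\}$. The restriction of $K$ to $\cM$ has no eigenvalues, so its spectrum is uncountable. It therefore contains a point $\lambda$ outside the discrete set of thresholds $\nu_c:=\nu_n+\kappa v_\sigma$, $c=(\sigma,n)$. Choose a real $\varphi\in C_0^\infty(\R)$ with $\varphi(\lambda)=1$, supported in an open interval free of thresholds. We shall construct vectors $u_m$ for which $\|\varphi(\oK)Ju_m\|$ tends both to $1$ and to $0$.

\medskip\noindent
{\sf Step 1: a resolution in time.} Only finitely many channels have $\nu_c<\lambda$, and sums over $c$ will run over these. On the other channels $\varphi(\oK)$ vanishes. Let $g^c$ be the packet in the channel $c$ with $\hat g^c(\xi)=(2\pi)^{-1/2}\varphi(\xi+\nu_c)$, and put $g^c_s:=e^{-is\oK}g^c$. Plancherel's formula gives
\begin{equation}\label{planch}
\|\varphi(\oK)h\|^2=\sum_c\int_\R|\langle g^c_s,h\rangle|^2\,ds,\qquad h\in\Pi\cH .
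\end{equation}
Moreover, \eqref{cook} with $b=\kappa$ and \eqref{intertw} give
\begin{equation}\label{tail}
\|(J-\Omega^\pm)g^c_s\|\leq C(1+|s|)^{-1},\qquad \pm s\geq0 .
\end{equation}

\medskip\noindent
{\sf Step 2: a Weyl sequence with no outgoing part.} Take unit vectors $u_m\in\cM\cap D(H)$ with $(K-\lambda)u_m\to0$. These properties survive if $u_m$ is replaced by $e^{it_mK}u_m$, with arbitrary $t_m$. For any $u\in\cH$, \eqref{intertw} and \eqref{planch} show that
\[
\int_0^\infty|\langle\Omega^+g^c_s,e^{itK}u\rangle|^2\,ds=\int_t^\infty|\langle g^c_s,(\Omega^+)^*u\rangle|^2\,ds\longrightarrow0\qquad(t\to+\infty).
\]
Choosing each $t_m$ large enough, we may thus assume that
\begin{equation}\label{noout}
\sum_c\int_0^\infty|\langle\Omega^+g^c_s,u_m\rangle|^2\,ds\leq\frac1m .
\end{equation}

\medskip\noindent
{\sf Step 3: the limit is one.} A weak limit point $u$ of $(u_m)$ lies in $\cM$ and satisfies $Ku=\lambda u$, so $u=0$. Thus $u_m\to0$ weakly, and hence $Ku_m\to0$ weakly too. By the closed graph theorem, the graph norm of $K$ is equivalent to the $H^2$-norm on $D(H)$. So $u_m\to0$ weakly in $H^2(\cL)$. On the bounded Lipschitz domain $\cL\cap\{|x|<a+1\}$ the embedding of $H^2$ in $H^1$ is compact. It follows that $(1-J)u_m\to0$ and $Tu_m\to0$ in $\cH$. By \eqref{comm},
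\[
\|Ju_m\|\to1,\qquad(\oK-\lambda)Ju_m=J(K-\lambda)u_m+Tu_m\to0 .
\]
Since $|\varphi(z)-1|\leq\|\varphi'\|_\infty|z-\lambda|$ for $z\in\R$, we conclude that $\|\varphi(\oK)Ju_m\|\to1$.

\medskip\noindent
{\sf Step 4: the limit is zero.} For $\pm s>0$ write
\[
\langle g^c_s,Ju_m\rangle=\langle\Omega^\pm g^c_s,u_m\rangle+\langle(J-\Omega^\pm)g^c_s,u_m\rangle .
\]
The first term on the right vanishes for $s<0$, because $u_m\in\cM$. By \eqref{noout}, it tends to zero in $L^2(\R_+,ds)$. The second term tends to zero for each $s$, because $u_m\to0$ weakly, and by \eqref{tail} it is bounded by $C(1+|s|)^{-1}$. So it tends to zero in $L^2(\R,ds)$. Now \eqref{planch} with $h=Ju_m$ gives $\|\varphi(\oK)Ju_m\|\to0$.

\medskip
Steps 3 and 4 contradict each other, so $\cM=\{0\}$. This completes the proof of Lemma \ref{L-main}, and with it that of Theorem \ref{main}. \qed

\end{document}
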